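\documentclass[runningheads]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,xspace}
\usepackage[margin=1.2in]{geometry}

\newcommand{\NE}{\textsc{ne}\xspace}
\newcommand{\PoA}{\text{PoA}\xspace}

\title{A Short Proof of Constant Price of Anarchy\\ for High-Price Links}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Proof of Constant Price of Anarchy for High-Price Links}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
In the network creation game of Fabrikant, Luthra, Maneva, Papadimitriou and
Shenker, each of $n$ players buys links at price $\alpha$ and also pays the sum
of her distances to the others. \`Alvarez and Messegu\'e proved that, for every
fixed $\epsilon>0$ and all $\alpha>n(1+\epsilon)$, the biconnected components of
Nash equilibria have bounded size and the price of anarchy is constant.

We give a short proof of both statements. By counting incoming links twice, once
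in a whole biconnected component and once around its deepest node, we show that
the size of the component is at most quadratic and at least exponential in its
depth. The proof treats the whole range of $\alpha$ at once and assumes no
earlier result about the game.
\end{abstract}

\section{Introduction}

Network creation games model networks that are built by their own users, with no
central designer. Every user wants to be near the others and would rather have
somebody else pay for the links. The \emph{price of anarchy} (\PoA) compares the
worst stable outcome of this conflict with the best network that a designer could
build. For the game of Fabrikant et al.~\cite{Fab}, the \emph{constant \PoA
conjecture} asserts that this ratio has an upper bound depending neither on the
number $n$ of players nor on the price $\alpha$ of a link.

\`Alvarez and Messegu\'e~\cite{AM19} established the conjecture for
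$\alpha>n(1+\epsilon)$, where $\epsilon>0$ is any fixed number. The purpose of
this note is to give a simpler proof of their theorem. We begin by fixing the
notation.

\subsection{Model and definitions}

Let $V$ be a set of $n\ge2$ players, also called nodes, and let $\alpha>0$. Each
player $v$ chooses a set $s_v\subseteq V\setminus\{v\}$ and \emph{buys} a link to
each of its members. These links form an undirected graph $G$ on $V$, with
distance function $d$. The cost of $v$ is
\[
 c_v=\alpha|s_v|+D(v),\qquad\text{where}\quad D(v)=\sum_{z\in V}d(v,z),
\]
and is infinite if $G$ is disconnected. The \emph{social cost} is $\sum_v c_v$. A
strategy profile is a \emph{Nash equilibrium} (\NE) if no player can lower her
cost by changing only her own set. The \PoA is the largest social cost of a \NE
divided by the smallest social cost of any profile. In a \NE the graph is
connected and each link has exactly one buyer. We identify the \NE with $G$ and
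say that a link \emph{points into} the endpoint that did not buy it. Distances
ignore this orientation.

A \emph{biconnected component} of $G$ is a maximal connected subgraph $H$ with no
cut vertex of its own. Every link belongs to exactly one of them. Either $H$ is a
single link, or it has $n_H\ge3$ nodes and is called \emph{non-trivial}. In the
latter case $H$ has minimum degree at least two, has no bridge, and remains
connected when any one node is removed.

For $v\in V(H)$, let $S(v)$ be the set of nodes that $v$ can reach without using
links of $H$, including $v$ itself. We use the following standard facts. The sets
$S(v)$ partition $V$; every path from $S(v)$ to its complement passes through $v$;
and every path between two nodes of $H$ lies in $H$.

\subsection{Historical overview}

Fabrikant et al.~\cite{Fab} showed that equilibrium trees cost at most five times
the optimum. Demaine et al.~\cite{Dem} proved that the \PoA is constant for
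$\alpha=O(n^{1-\gamma})$ with $\gamma>0$ fixed, and that it is
$2^{O(\sqrt{\log n})}$ in general. Whether it can be unbounded for prices linear in
$n$ is listed as an open problem in the recent paper~\cite{Sch}.

\vskip 5pt

For high prices, most work has followed the \emph{tree conjecture}, according to
which every \NE is a tree when $\alpha>n$. This has been verified for
$\alpha\ge12n\lceil\log n\rceil$~\cite{Alb}, $\alpha>273n$~\cite{MS},
$\alpha\ge65n$~\cite{MMM}, $\alpha>17n$~\cite{AM17}, $\alpha>4n-13$~\cite{BL},
$\alpha>3n-3$~\cite{DV1} and $\alpha>2n$~\cite{DV2}. There are equilibria with
cycles at $\alpha=n-3$~\cite{MMM}.

\vskip 5pt

To our knowledge, the only arguments that give a constant \PoA down to
$n(1+\epsilon)$ are those of \`Alvarez and Messegu\'e. After a more involved first
proof~\cite{AM18}, they showed in~\cite{AM19} that every biconnected component $H$
has bounded size (see also~\cite{AM23}; our comparisons refer to the arXiv text
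of~\cite{AM19}). They bound the average degree of $H$ from above in terms of its
size and diameter. They bound the diameter in terms of the size by adapting the
recursion on balls of~\cite{Dem}. They then invoke a lower bound on the average
degree from~\cite{MS,MMM}. A separate case analysis relates the diameters of $G$
and $H$. Two of these steps need $\alpha<4n$, so the theorem of Bil\`o and
Lenzner~\cite{BL} is also part of the proof.

\subsection{Our contribution}

We reprove the two main theorems of~\cite{AM19}: for $\alpha>n(1+\epsilon)$,
biconnected components have bounded size (Theorem~\ref{thm:size}) and the \PoA is
constant (Theorem~\ref{thm:poa}). We do not need the lower bound on the average
degree, the recursion of~\cite{Dem}, any case of the tree conjecture, or the bound
on the cost of equilibrium trees. The argument has three steps.

\begin{itemize}
\item We root $H$ at a node with the smallest sum of distances. Every node of $H$
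receives at least two links of $H$, apart from two kinds of exceptions, and an
exceptional node must have many descendants in a shortest path tree
(Section~\ref{sec:weights}).

\item Hence there are few exceptions. Counting incoming links shows that $n_H$ is
at most quadratic in the depth of $H$ (Proposition~\ref{prop:upper}).

\item The nodes near a deepest node of $H$ have few descendants altogether, since
otherwise the root would buy a link to it. So at most eight of them are
exceptional. The same count now shows that balls around that node essentially
double at each step, and $n_H$ is at least exponential in the depth
(Proposition~\ref{prop:lower}).
\end{itemize}

The deviations that we use are known. Selling two links and buying one to the root
appears in~\cite{MS,MMM,AM19}. Propositions~\ref{prop:multi} and~\ref{prop:upper}
are modelled on the $A$ sets of~\cite{AM19} and the way they are counted there,
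although we use the subtrees of~\cite{DV2} in place of those sets.
Proposition~\ref{prop:relay} is, up to the form of the bound, a lemma of Dippel
and Vetta~\cite{DV2}. Buying a link to the centre of a ball is used
in~\cite{Dem,AM19}. The bound $n/2$ in Section~\ref{sec:depthG} is from~\cite{MMM},
and the final estimate of the social cost follows Albers et al.~\cite{Alb}. All of
these are proved below. What we add is the third step, which rests on the fact
that the detour in Proposition~\ref{prop:multi} is short for deep nodes.

\section{Lower bounds for the number of descendants in terms of the depth of $H$}
\label{sec:weights}

From now on $\epsilon>0$ is fixed, $\delta=\epsilon/(1+\epsilon)$, and $G$ is a \NE
for a price $\alpha>n(1+\epsilon)$. Thus
\[
 0<\delta<1\qquad\text{and}\qquad \alpha-n>\delta\alpha .
\]
In this section and the next, $H$ is a non-trivial biconnected component of $G$ and
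$r$ is a node minimising $D$ over $V(H)$. Fix a shortest path tree $T$ of $G$
rooted at $r$. The \emph{depth} of a node $z$ is $\ell(z)=d(r,z)$, and the depth of
$H$ is $\rho=\max_{v\in V(H)}\ell(v)$. We write $T_v$ for the set of descendants of
$v$ in $T$, including $v$. Note that $T$ restricts to a spanning tree of $H$, and
that $S(v)\subseteq T_v$ for $v\in V(H)$.

Call a node of $H$ a \emph{multi-buyer} if it buys at least two links of $H$. Call
it a \emph{relay} if it buys exactly one link of $H$ and exactly one link of $H$
points into it. Since $H$ has minimum degree at least two, every other node of $H$
has at least two links of $H$ pointing into it. This gives the count that we shall
use twice.

\begin{remark}\label{rem:count}
If $X\subseteq V(H)$ contains $a$ relays and $b$ multi-buyers, then at least
$2|X|-a-2b$ links of $H$ point into nodes of $X$.
\end{remark}

We now show that relays and multi-buyers have many descendants. The first
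deviation to consider is the sale of a single link.

\begin{lemma}\label{lem:sell}
Let $e=pq$ be a link of $H$ bought by $p$, and let $Z_e$ be the set of nodes $z$
such that every shortest path from $p$ to $z$ starts with $e$. Then
$\alpha\le2\rho|Z_e|$.
\end{lemma}

\begin{proof}
Each link of $H$ outside $T$ closes, with $T$, a cycle of length at most
$2\rho+1$. Each link of $H$ in $T$ lies on one of these cycles, because $H$ has no
bridge. So if $p$ sells $e$, she can still reach $q$ in at most $2\rho$ steps. She
saves $\alpha$, her distance to each node of $Z_e$ grows by less than $2\rho$, and
her other distances do not grow. \qed
\end{proof}

Combining this with a swap settles the case of relays.

\begin{proposition}\label{prop:relay}
Every relay $q$ satisfies $|S(q)|\ge\alpha/(4\rho)$.
\end{proposition}

\begin{proof}
Let $e=pq$ be the link of $H$ pointing into $q$, and let $p'$ be the other
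neighbour of $q$ in $H$. Every shortest path from $p$ to a node of
$Z'=Z_e\setminus S(q)$ begins with $p,q,p'$. If $Z'\ne\emptyset$, let $p$ sell $e$
and buy $pp'$. Her distance to each node of $Z'$ drops by at least one, her
distance to each node of $S(q)$ grows by at most one, and no other distance from
$p$ grows. Hence $|Z'|\le|S(q)|$, which also holds if $Z'=\emptyset$. By
Lemma~\ref{lem:sell}, $\alpha\le2\rho|Z_e|\le4\rho|S(q)|$. \qed
\end{proof}

To deal with multi-buyers, we attach a set $A(e)$ to each link $e$ of $H$. If $e$
joins its buyer to one of her children $c$ in $T$, then $A(e)=T_c$. Otherwise
$A(e)=\emptyset$.

\begin{proposition}\label{prop:multi}
If $v$ buys two distinct links $e,f$ of $H$, then
\[
 \alpha-n\le4\bigl(\rho-\ell(v)\bigr)\,|A(e)\cup A(f)| .
\]
\end{proposition}

\begin{proof}
If $v=r$, then $Z_e\subseteq A(e)$ and Lemma~\ref{lem:sell} suffices. Assume
$v\ne r$, and put $A=A(e)\cup A(f)$ and $j=\rho-\ell(v)$. Let $v$ sell $e$ and $f$
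and then buy the link $vr$, unless it is present. She saves at least $\alpha$. We
bound her new distance $d'(v,z)$ to each node $z$.

\smallskip
(A) If $z\notin A$, then $d'(v,z)\le1+\ell(z)$. Indeed, if the tree path from $r$ to
$z$ avoids $v$, she can follow it after the link $vr$. If it contains $v$, its part
from $v$ to $z$ uses neither $e$ nor $f$.

\smallskip
(B) If $z\in A$, then $d'(v,z)\le1+\ell(z)+4j$. To see this, note that $A$ consists
of one or two subtrees rooted at children of $v$, and that in each of them the
nodes of $H$ lie at most $j-1$ levels below that child. Let $T_c$ be the subtree
containing $z$. The graph $H-v$ is connected and contains $r\notin A$. So either a
link of $H-v$ joins $T_c$ to a node $y\notin A$, or one link of $H-v$ joins $T_c$ to
the other subtree and a second joins that subtree to a node $y\notin A$. Moving
along $T$ inside the subtrees, we obtain a path from $c$ to $y$ that avoids $v$ and
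has length at most
\[
 (j-1)+1+2(j-1)+1<3j .
\]
Since $y\in V(H)$, case (A) gives $d'(v,y)\le1+\rho$. Going from $v$ to $y$, then to
$c$, and then down to $z$, we get
\[
 d'(v,z)\le(1+\rho)+3j+\bigl(\ell(z)-\ell(v)\bigr)=1+\ell(z)+4j .
\]

Summing over $z$, the new sum of distances of $v$ is at most $n+D(r)+4j|A|$. As
$D(r)\le D(v)$ and $G$ is a \NE, we conclude that $\alpha\le n+4j|A|$. \qed
\end{proof}

\section{The depth of $H$ vs the number of nodes of $H$}
\label{sec:count}

In this section we bound $n_H$ from both sides in terms of $\rho$. For the upper
bound we apply Remark~\ref{rem:count} to the whole component.

\begin{proposition}\label{prop:upper}
$n_H\le28\rho^2/\delta$.
\end{proposition}

\begin{proof}
Call a link $e$ of $H$ \emph{heavy} if $|A(e)|\ge\delta\alpha/(8\rho)$, and let $h$ be
the number of heavy links. A tree path starting at $r$ has at most $\rho$ links in
$H$, so each node belongs to at most $\rho$ of the sets $A(e)$. Therefore
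$h\cdot\delta\alpha/(8\rho)\le\rho n$, and $h\le8\rho^2/\delta$.

By Proposition~\ref{prop:multi}, each node buys at most one link of $H$ that is not
heavy. Hence $|E(H)|\le n_H+h$, and there are at most $h$ multi-buyers. The sets
$S(q)$ are disjoint, so by Proposition~\ref{prop:relay} there are at most $4\rho$
relays. Remark~\ref{rem:count} with $X=V(H)$ now gives
\[
 2n_H-4\rho-2h\le|E(H)|\le n_H+h .
\]
Thus $n_H\le3h+4\rho\le28\rho^2/\delta$. \qed
\end{proof}

For the lower bound we apply the same remark to balls around a deepest node.

\begin{proposition}\label{prop:lower}
$n_H\ge2^{\delta\rho/8-9}$.
\end{proposition}

\begin{proof}
We may assume $\delta\rho/8>9$. Let $t\ge9$ be the largest integer strictly smaller
than $\delta\rho/8$. Choose $x\in V(H)$ with $\ell(x)=\rho$, and define
\[
 B_i=\{y\in V(H)\mid d(x,y)\le i\},\qquad Y=\bigcup_{y\in B_t}T_y .
\]
Suppose that $r$ buys a link to $x$. If $y\in B_t$ and $z\in T_y$, the distance from
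$r$ to $z$ was at least $\rho-t+d(y,z)$ and becomes at most $1+t+d(y,z)$. It
therefore drops by at least $\rho-2t-1\ge\rho/2$. Since $G$ is a \NE,
\[
 |Y|\le2\alpha/\rho .
\]

This has two consequences. First, \emph{$B_t$ contains at most eight relays},
because their sets $S(q)$ are disjoint subsets of $Y$, each of size at least
$\alpha/(4\rho)$. Second, \emph{$B_t$ contains no multi-buyer}. For if $v\in B_t$
bought two links $e,f$ of $H$, then $\rho-\ell(v)\le t$ and
$A(e)\cup A(f)\subseteq Y$, and Proposition~\ref{prop:multi} would give
$\alpha-n\le8t\alpha/\rho<\delta\alpha$.

Now let $i<t$. By Remark~\ref{rem:count}, at least $2|B_i|-8$ links of $H$ point
into nodes of $B_i$. Their buyers lie in $B_{i+1}\subseteq B_t$, so different links
have different buyers. Hence
\[
 |B_{i+1}|-8\ge2\,(|B_i|-8).
\]
The tree path from $x$ to $r$ shows that $|B_8|\ge9$. It follows that
$n_H\ge|B_t|\ge2^{t-8}\ge2^{\delta\rho/8-9}$. \qed
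\end{proof}

\section{The depth of $G$ vs the depth of $H$}
\label{sec:depthG}

To pass from the components to the whole network, we choose the root in all of $G$.
Here components consisting of a single link are allowed, so trees need no separate
treatment.

\begin{proposition}\label{prop:depth}
Let $r$ minimise $D$ over $V$. Suppose that $d(r,w)\le R$ whenever $r$ and $w$ lie in
a common biconnected component. Then $d(r,z)\le R+1+2\alpha/n$ for every node $z$.
\end{proposition}

\begin{proof}
Let $z\ne r$, and let $H$ be the biconnected component containing the first link of
a shortest path from $r$ to $z$. Then $z\in S(w)$ for some node $w\ne r$ of $H$. Each
node of $S(w)$ is closer to $w$ than to $r$ by exactly $d(r,w)$, and each other node
is farther from $w$ than from $r$ by at most $d(r,w)$. So
\[
 0\le D(w)-D(r)\le d(r,w)\,\bigl(n-2|S(w)|\bigr),
\]
and at least $n/2$ nodes lie outside $S(w)$. If $d(z,w)\ge2$, then buying the link
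$zw$ brings $z$ closer to each of them by $d(z,w)-1$. Hence $d(z,w)\le1+2\alpha/n$,
and the claim follows from $d(r,w)\le R$. \qed
\end{proof}

\section{Combining the results}

The two bounds of Section~\ref{sec:count} are compatible only when $\rho$ is
bounded. Put
\[
 R_\epsilon=\frac{320+48\log_2(1/\delta)}{\delta},\qquad
 K_\epsilon=\frac{28R_\epsilon^2}{\delta}.
\]

\begin{theorem}\label{thm:size}
Let $\epsilon>0$ and $\alpha>n(1+\epsilon)$. Every non-trivial biconnected component
$H$ of a \NE has depth $\rho\le R_\epsilon$ and at most $K_\epsilon$ nodes.
\end{theorem}

\begin{proof}
Write $\sigma=\delta\rho/8$. Propositions~\ref{prop:upper} and~\ref{prop:lower} give
$2^{\sigma-9}\le28\rho^2/\delta$, and so $2^\sigma\le2^{20}\sigma^2/\delta^3$. Either
$\sigma<16$, or $\sigma^2\le2^{\sigma/2}$ and then $2^{\sigma/2}\le2^{20}/\delta^3$. In
both cases $\sigma\le40+6\log_2(1/\delta)$, that is, $\rho\le R_\epsilon$.
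Proposition~\ref{prop:upper} then yields $n_H\le K_\epsilon$. \qed
\end{proof}

It remains to turn this into a bound on the social cost.

\begin{theorem}\label{thm:poa}
Let $\epsilon>0$. For all $n$ and all $\alpha>n(1+\epsilon)$, the price of anarchy is
at most $R_\epsilon+2$.
\end{theorem}

\begin{proof}
Let $G$ be a \NE and let $r$ minimise $D$ over $V$. Then $r$ also minimises $D$ in
each biconnected component containing it. By Theorem~\ref{thm:size}, and since
$R_\epsilon\ge1$, Proposition~\ref{prop:depth} applies with $R=R_\epsilon$. Thus
\[
 D(r)\le(n-1)(R_\epsilon+1+2\alpha/n).
\]
Let $T$ be a shortest path tree rooted at $r$, and let $t_v$ be the number of its
links bought by $v$, so that $\sum_v t_v=n-1$. All links at $r$ belong to $T$, so
$c_r=\alpha t_r+D(r)$. Any other player $v$ could keep only her links in $T$ and buy
$vr$ if it is missing. This leaves $T$ intact, and therefore
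$c_v\le\alpha(t_v+1)+n+D(r)$. Adding up,
\[
 \sum_v c_v\le(n-1)(2\alpha+n)+nD(r)\le(n-1)\bigl(4\alpha+(R_\epsilon+2)n\bigr).
\]
A connected network has at least $n-1$ links and $n(n-1)$ ordered pairs of distinct
nodes, so its social cost is at least $(n-1)(\alpha+n)$. The ratio is at most
$\max(4,R_\epsilon+2)=R_\epsilon+2$. \qed
\end{proof}

\begin{remark}
The constant bound of~\cite{AM19} on the diameter of non-tree equilibria also
follows. If $G$ is not a tree, Lemma~\ref{lem:sell} and Theorem~\ref{thm:size} give
$\alpha\le2R_\epsilon n$. By Proposition~\ref{prop:depth}, the diameter of $G$ is then
at most $10R_\epsilon+2$.
\end{remark}

\section{The conclusions}

For $\alpha>n(1+\epsilon)$, both the bounded size of biconnected components and the
constant \PoA follow from elementary deviations and one count of incoming links.
We have aimed at brevity rather than good constants. As $\epsilon\to0$, our bound
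on the \PoA is $O(\epsilon^{-1}\log(1/\epsilon))$. The theorems of~\cite{AM19} state
no rate, but tracking their inequalities gives a better asymptotic dependence on
$\epsilon$ than ours. The gap between $\alpha$ and $n$ is needed only to make
Proposition~\ref{prop:multi} effective; everywhere else $\alpha\ge n$ would do. A
version of that proposition with $\alpha-n$ replaced by a fixed positive fraction
of $\alpha$ would therefore extend the proof to all $\alpha\ge n$.

\end{document}
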